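\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mor}{\mathcal{M}}

\begin{document}

\title[A short proof of sharp scattering on $\R^d\times\T$]{A short proof of sharp scattering for focusing intercritical NLS on waveguide manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo proved that solutions of
\[
i\pt_tu+\Delta_{x,y}u=-|u|^\alpha u
\]
on $\R^d_x\times\T_y$, with $d\geq5$ and $\alpha\in(\frac4d,\frac4{d-1})$, scatter in $H^1$ if they lie below the ground state energy and have positive semivirial. We give a short proof of this theorem, valid for all $d\geq3$. Its main step is an interaction Morawetz estimate whose error is a small multiple of the time integral of the potential energy. The ordinary Strichartz estimate absorbs this error, and a global space-time bound follows at once. Only the local Cauchy theory and the Strichartz estimate for one admissible pair are quoted.
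\end{abstract}

\maketitle

\section{Introduction}
We consider the long time behavior of the focusing nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
i\pt_tu+\Delta_{x,y}u=-|u|^\alpha u,\qquad u(0)=u_0\in H^1(\R^d_x\times\T_y),
\end{align}
where $\T=\R/2\pi\Z$ and $\alpha\in(\frac4d,\frac4{d-1})$. Such powers are mass-supercritical for the $d$ dispersive directions and energy-subcritical for the whole manifold. With the opposite sign of the nonlinearity every $H^1$ solution scatters, by a theorem of Tzvetkov and Visciglia \cite{TV}. Equation \eqref{nls} has standing waves, so here the data must be restricted.

The sharp restriction was found by Luo \cite{Luo1}. Put $P(f):=\|f\|_{\alpha+2}^{\alpha+2}$ and $\kappa:=\frac{\alpha d}{2(\alpha+2)}$. The mass, the energy and the semivirial are
\[
M(f):=\|f\|_2^2,\qquad E(f):=\frac12\|\nabla_{x,y}f\|_2^2-\frac{P(f)}{\alpha+2},\qquad Q(f):=\|\nabla_xf\|_2^2-\kappa P(f),
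\]
and the threshold at mass $c>0$ is
\[
m_c:=\inf\{E(f):f\in H^1(\R^d\times\T),\ M(f)=c,\ Q(f)=0\}.
\]
In \cite{Luo1} this infimum is shown to be attained by a ground state, and scattering below it is proved for $d\leq4$ by concentration compactness. The dimensions $d\geq5$ are the subject of the main theorem of \cite{Luo2}. We give a new proof of that theorem, in the following form.

\begin{theorem}[Scattering below the threshold, \cite{Luo1,Luo2}]\label{main}
Let $d\geq3$ and $\alpha\in(\frac4d,\frac4{d-1})$. Suppose that $E(u_0)<m_{M(u_0)}$ and $Q(u_0)>0$. Then the solution $u$ of \eqref{nls} is global, and there are $u^\pm\in H^1(\R^d\times\T)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{x,y}}u^\pm\|_{H^1(\R^d\times\T)}=0.
\]
\end{theorem}

The proof in \cite{Luo2} adapts the method of Dodson and Murphy \cite{DM}, with ideas from \cite{BDF}. The same scheme was recently used for partial harmonic confinement in \cite{LMSZ}. Its Morawetz estimate has an error proportional to the length of the time interval, so it only produces long intervals on which $u$ is small. A separate scattering criterion, based on the dispersive estimate and the small data theory, has to finish the argument. In \cite{Luo2} this involves exotic Strichartz estimates, fractional derivatives in $y$ and interpolation of vector-valued Sobolev spaces.

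We replace this scheme by two inequalities. Let $\mu(f)$ be the largest $L^2$ norm of $f$ on a cell $B\times\T$, where $B$ runs over a fixed tiling of $\R^d$ by cubes, and let $Z(J):=\int_J\mu(u(t))^{\alpha+4}\,dt$. We show that
\begin{align}\label{two}
\int_JP(u(t))\,dt\lesssim1+Z(J)\qquad\text{and}\qquad(\log R)\,Z(J)\lesssim R+\int_JP(u(t))\,dt
\end{align}
for all compact intervals $J$ and all $R>1$. One large value of $R$ then gives $Z(\R)<\infty$. The first inequality follows from the Strichartz estimate by subdividing $J$. The second is an interaction Morawetz estimate, and the point is that $|J|$ does not appear in it. Localizing the inequality $Q\geq0$ costs a term that is quadratic in $u$, and bounding that term by the mass would bring in $|J|$. We choose a weight for which the bi-Laplacian term of the Morawetz identity is positive and pays this cost.

As a result, none of the tools listed above is needed. Nor do we use local Galilean transformations, a selection of good scales and centers, or the variational results of \cite{Luo1}: we work directly from the definition of $m_c$.

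Several ingredients are borrowed. Interaction Morawetz estimates, and their use together with a subdivision of the time axis, come from \cite{CKSTT}. The weight $\langle x\rangle$ and the quantity $Z$ are those used for the defocusing problem in \cite{TV}. Gaining a logarithm by averaging over scales is taken from \cite{DM}. Absorbing Morawetz errors by long-time Strichartz bounds is familiar from the study of minimal counterexamples in critical problems, see \cite{Dodson,SZ}. The passage from $u$ to $|u|$ in the Morawetz identity is used in \cite{SZ,CH} and has its roots in \cite{PV}. The functional $I$ below and the content of Lemmas \ref{gap} and \ref{trap} are essentially in \cite{Luo1,Luo2}, and we include direct proofs.

\subsection{Notation and conventions}
From now on $d\geq3$ and $\alpha\in(\frac4d,\frac4{d-1})$. Equivalently,
\begin{align}\label{range}
2<\frac{\alpha d}2<\frac{2d}{d-1}.
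\end{align}
The norms $\|\cdot\|_p$ and $\|\cdot\|_{H^1}$ are taken over $\R^d\times\T$. Implicit constants may depend on $d$, $\alpha$ and the bounds assumed on the solution, but never on a time interval or on $R$. Repeated indices $k,l$ are summed from $1$ to $d$ and refer to the $x$-variables. We write
\begin{align}\label{defI}
I(f):=E(f)-\frac2{\alpha d}Q(f)=\frac12\|\pt_yf\|_2^2+\Big(\frac12-\frac2{\alpha d}\Big)\|\nabla_xf\|_2^2,
\end{align}
which is comparable to $\|\nabla_{x,y}f\|_2^2$ by \eqref{range}. The dilation $f^\tau(x,y):=\tau^{d/2}f(\tau x,y)$ preserves $M(f)$ and $\|\pt_yf\|_2$. It multiplies $\|\nabla_xf\|_2^2$ by $\tau^2$ and $P(f)$ by $\tau^{\alpha d/2}$. Finally, we tile $\R^d$ by congruent cubes $B$ of diameter $1$ and set
\[
\mu(f):=\sup_B\|f\|_{L^2(B\times\T)},\qquad Z(J):=\int_J\mu(u(t))^{\alpha+4}\,dt.
\]

\section{The local theory and some auxiliary inequalities}
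We begin with the two results that we quote.

\begin{lemma}[Local theory, {\cite[Thm. 1.1 and Rem. 1.2]{TV}}]\label{lwp}
For $u_0\in H^1$, equation \eqref{nls} has a unique solution $u\in C((-T,T);H^1)$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^1}$. Mass and energy are conserved.
\end{lemma}

\begin{lemma}[Strichartz estimate, {\cite[Prop. 2.2]{TV}}]\label{strichartz}
Let $2<q<\infty$ and $\frac2q+\frac dr=\frac d2$. If $(i\pt_t+\Delta_{x,y})v=G$ on an interval $J\ni t_0$, then
\[
\|v\|_{L_t^\infty L^2_{x,y}(J)}+\|v\|_{L_t^qL_x^rL_y^2(J)}\lesssim\|v(t_0)\|_2+\|G\|_{L_t^{q'}L_x^{r'}L_y^2(J)}.
\]
\end{lemma}

The next inequality is a mixed-norm form of the vanishing lemma of Lions \cite{Lions}.

\begin{lemma}[A refined Sobolev inequality]\label{sobolev}
Let $2<b<\frac{2d}{d-1}$, so that $\theta:=d(1-\frac2b)\in(0,1)$, and let $\gamma=\gamma(b):=\frac{\theta(1-\theta)}{2d}$. Then
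\[
\|f\|_{L_x^bL_y^\infty}\lesssim_b\mu(f)^\gamma\|f\|_{H^1}^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $n(x):=\|f(x,\cdot)\|_{L_y^2}$. Then $|\nabla n(x)|\leq\|\nabla_xf(x,\cdot)\|_{L^2_y}$, and the one-dimensional Gagliardo--Nirenberg inequality gives $\|f(x,\cdot)\|_{L^\infty_y}^2\lesssim n(x)\|f(x,\cdot)\|_{H^1_y}$. Put $\frac1p:=\frac2b-\frac12=\frac12-\frac\theta d$ and $f_B:=\|f\|_{L^b_x(B;L^\infty_y)}$. By H\"older's inequality and the embedding $H^1(B)\subset L^{\frac{2d}{d-2}}(B)$,
\[
f_B^2\lesssim\|n\|_{L^p(B)}\|f\|_{H^1(B\times\T)}\lesssim\|f\|_{L^2(B\times\T)}^{1-\theta}\|f\|_{H^1(B\times\T)}^{1+\theta}.
\]
Hence $\sum_Bf_B^2\lesssim\|f\|_{H^1}^2$ and $\sup_Bf_B^2\lesssim\mu(f)^{1-\theta}\|f\|_{H^1}^{1+\theta}$. Insert these bounds into $\sum_Bf_B^b\leq(\sup_Bf_B)^{b-2}\sum_Bf_B^2$.
\end{proof}

We now fix the exponents. For $b\in(\frac{\alpha d}2,\frac{2d}{d-1})$ define $a$ by $\frac2a+\frac db=\frac2\alpha$. As $b\downarrow\frac{\alpha d}2$ we have $a\to\infty$, while $\gamma(b)$ has a positive limit by \eqref{range}. We may therefore fix $b$ so that
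\begin{align}\label{choice}
a\gamma\geq\alpha+4.
\end{align}
Let $\frac1q:=\frac12-\frac\alpha{2a}$ and $\frac1r:=\frac12-\frac\alpha{2b}$. Then $2<q<\infty$, $2<r<\frac{2d}{d-2}$ and $\frac2q+\frac dr=\frac d2$. In terms of the spaces
\[
X:=L_t^aL_x^bL_y^\infty,\qquad S:=L_t^qL_x^rL_y^2,\qquad S':=L_t^{q'}L_x^{r'}L_y^2,
\]
H\"older's inequality reads
\begin{align}\label{holder}
\||f|^\alpha g\|_{S'(J)}\leq\|f\|_{X(J)}^\alpha\|g\|_{S(J)}.
\end{align}

\section{Control of the potential energy}
Here we prove the first inequality in \eqref{two}. Throughout this section $u$ is a global solution of \eqref{nls} with $\sup_t\|u(t)\|_{H^1}\leq A$, and $F:=|u|^\alpha u$. Note that $Z(J)\leq A^{\alpha+4}|J|$.

\begin{lemma}[Intervals on which $Z$ is small]\label{small}
There is $\eta=\eta(d,\alpha,A)>0$ such that every interval $J$ with $Z(J)\leq\eta$ satisfies
\[
\|Du\|_{S(J)}+\|DF\|_{S'(J)}\lesssim1\qquad\text{for }D\in\{1,\nabla_{x,y}\}.
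\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $J$ is compact. Lemma \ref{sobolev}, \eqref{choice} and $\mu(u(t))\leq A$ give $\|u\|_{X(J)}^a\lesssim Z(J)\leq\eta$.

Let $u_h$ be the translate of $u$ by $h\neq0$ in one of the $d+1$ coordinate directions, and let $v$ be either $u$ or $(u_h-u)/h$. In both cases
\[
\sup_t\|v(t)\|_2\leq A,\qquad|(i\pt_t+\Delta_{x,y})v|\lesssim(|u|^\alpha+|u_h|^\alpha)|v|.
\]
Also $\|v\|_{S(J)}<\infty$, because $H^1\subset L^r_xL^2_y$. By Lemma \ref{strichartz} and \eqref{holder},
\[
\|v\|_{S(J)}\lesssim1+\eta^{\alpha/a}\|v\|_{S(J)}.
\]
For small $\eta$ this gives $\|v\|_{S(J)}\lesssim1$ uniformly in $h$. Letting $h\to0$ we obtain $\|Du\|_{S(J)}\lesssim1$. The bound for $DF$ follows from $|DF|\lesssim|u|^\alpha|Du|$ and \eqref{holder}.
\end{proof}

\begin{lemma}[A bound that is linear in $Z$]\label{potential}
For every compact interval $J$,
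\[
\int_JP(u(t))\,dt\lesssim1+Z(J).
\]
\end{lemma}

\begin{proof}
Split $J$ into at most $1+Z(J)/\eta$ intervals $J'$ with $Z(J')\leq\eta$. On each of them Lemma \ref{small} gives $\int_{J'}P(u(t))\,dt\leq\|F\|_{S'(J')}\|u\|_{S(J')}\lesssim1$.
\end{proof}

\section{Variational analysis and the interaction Morawetz estimate}
We turn to the second inequality in \eqref{two}. The threshold enters through the following scaling argument.

\begin{lemma}[Coercivity]\label{gap}
Let $c>0$ and $0<\ell<m_c$. If $f\in H^1$ satisfies $M(f)\leq c$ and $I(f)\leq\ell$, then
\[
(m_c/\ell)^{\frac{\alpha d}4-1}\,\kappa P(f)\leq\|\nabla_xf\|_2^2.
\]
In particular $Q(f)\geq0$.
\end{lemma}

\begin{proof}
For $f\neq0$ define $\tau=\tau(f)>0$ by $\tau^{\frac{\alpha d}2-2}\kappa P(f)=\|\nabla_xf\|_2^2$, so that $Q(f^\tau)=0$. We claim that
\begin{align}\label{scaling}
m_c\leq\max\{1,\tau(f)^2\}\,I(f)\qquad\text{whenever }0<M(f)\leq c.
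\end{align}
If $M(f)=c$, this follows from $m_c\leq E(f^\tau)=I(f^\tau)$ and \eqref{defI}. If $M(f)<c$, take $\psi\in H^1$ independent of $y$ with $M(\psi)=1$. By the intermediate value theorem there is $s_n\in[0,2\sqrt c]$ such that $f_n:=f+s_n\psi^{1/n}$ has mass $c$. The dilates $\psi^{1/n}$ tend to zero in $L^{\alpha+2}$, and their gradients tend to zero in $L^2$. Thus $I(f_n)\to I(f)$ and $\tau(f_n)\to\tau(f)$, and \eqref{scaling} passes from $f_n$ to $f$.

If $I(f)\leq\ell<m_c$, then \eqref{scaling} forces $\tau(f)^2\geq m_c/\ell$, which is the assertion.
\end{proof}

For the rest of the paper $u$ is the maximal solution with data as in Theorem \ref{main}, and $c:=M(u_0)$, $E_0:=E(u_0)$. By hypothesis and \eqref{defI}, $c>0$ and $0<I(u_0)<E_0<m_c$. By \eqref{scaling}, $m_c$ is finite.

\begin{lemma}[Energy trapping]\label{trap}
The solution $u$ is global and $I(u(t))\leq E_0$ for all $t$. In particular $\sup_t\|u(t)\|_{H^1}^2\lesssim c+E_0$.
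\end{lemma}

\begin{proof}
Whenever $I(u(t))<m_c$, Lemma \ref{gap} gives $Q(u(t))\geq0$, and so $I(u(t))\leq E_0$ by \eqref{defI}. The continuous function $t\mapsto I(u(t))$ therefore omits the interval $(E_0,m_c)$. As it starts below $E_0$, it never exceeds $E_0$. This bounds the $H^1$ norm, and $u$ is global by Lemma \ref{lwp}.
\end{proof}

Next we insert a weight into Lemma \ref{gap} by slicing the weight along its level sets. The constants do not depend on the size of the weight.

\begin{lemma}[Weighted coercivity]\label{weighted}
There are $\delta,K>0$, depending only on $d,\alpha,c,E_0$, with the following property. Let $w\in C^1(\R^d)$ be bounded with $w\geq0$ and $|\nabla w|\leq3$. If $M(f)\leq c$ and $I(f)\leq E_0$, then
\[
(1+\delta)\kappa\int(w-K)|f|^{\alpha+2}\,dxdy\leq\int\Big(w|\nabla_xf|^2+\frac14|\nabla w|^2|f|^2\Big)\,dxdy.
\]
\end{lemma}

\begin{proof}
Let $\ell:=\frac12(E_0+m_c)$ and define $\delta>0$ by $(1+\delta)^2=(m_c/\ell)^{\frac{\alpha d}4-1}$. Choose $K\geq4/\delta$ with $\sqrt{E_0}+3\sqrt c/K\leq\sqrt\ell$. For $s>0$ put
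\[
g_s(x):=\min\{1,(w(x)-s)_+/K\}.
\]
Then $0\leq g_s\leq1$ and $\nabla g_s=K^{-1}\mathbf 1_{\{s<w<s+K\}}\nabla w$ almost everywhere. Hence $M(g_sf)\leq c$, and by \eqref{defI} and the triangle inequality,
\[
I(g_sf)^{1/2}\leq I(f)^{1/2}+\|f\nabla g_s\|_2\leq\sqrt\ell.
\]
So Lemma \ref{gap} applies to $g_sf$ and gives
\[
(1+\delta)\kappa P(g_sf)\leq(1+\delta)^{-1}\|g_s\nabla_xf+f\nabla g_s\|_2^2\leq\|g_s\nabla_xf\|_2^2+\delta^{-1}\|f\nabla g_s\|_2^2.
\]
Integrate this over $s\in(0,\infty)$. Since $g_s=1$ for $s\leq w-K$ and $g_s=0$ for $s\geq w$, we have pointwise
\[
\int_0^\infty g_s^{\alpha+2}\,ds\geq w-K,\qquad\int_0^\infty g_s^2\,ds\leq w,\qquad\int_0^\infty|\nabla g_s|^2\,ds\leq\frac{|\nabla w|^2}K.
\]
The lemma follows because $\delta K\geq4$.
\end{proof}

Our Morawetz weight is a superposition of rescaled copies of $\langle x\rangle$.

\begin{lemma}[The Morawetz weight]\label{weight}
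For $R>1$ and $x\in\R^d$ let
\[
\phi(x):=\int_1^R\sigma\,d\lambda,\qquad w(x):=\int_1^R\frac{\lambda^2}{\sigma^3}\,d\lambda,\qquad\text{where }\sigma:=(\lambda^2+|x|^2)^{1/2}.
\]
These functions are smooth and even, $0\leq w\leq\log R$, and all derivatives of $\phi$ of positive order are bounded. Moreover,
\begin{enumerate}
\item[(i)] $|\nabla\phi|\leq R$, and $w(x)\geq\frac13\log R$ for $|x|\leq1$;
\item[(ii)] $\nabla^2\phi\geq w\,\mathrm{Id}$ and $\Delta\phi\leq d(w+1)$;
\item[(iii)] $|\nabla w|\leq3$ and $|\nabla w|^2\leq-\Delta^2\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preliminary assertions are clear. For (i), use $|\nabla\sigma|\leq1$, and $\sigma^3\leq2^{3/2}\lambda^3\leq3\lambda^3$ when $|x|\leq1\leq\lambda$. Next,
\[
\nabla^2\sigma=\frac{\sigma^2\,\mathrm{Id}-x\otimes x}{\sigma^3}\geq\frac{\lambda^2}{\sigma^3}\,\mathrm{Id},\qquad\Delta\sigma=d\,\frac{\lambda^2}{\sigma^3}+(d-1)\frac{|x|^2}{\sigma^3}.
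\]
This proves (ii), since
\begin{align}\label{one}
\int_1^R\frac{|x|^2}{\sigma^3}\,d\lambda=\int_1^R\pt_\lambda\Big(\frac\lambda\sigma\Big)\,d\lambda\leq1.
\end{align}
By the Cauchy--Schwarz inequality and \eqref{one},
\[
|\nabla w|^2=9\Big(\int_1^R\frac{\lambda^2|x|}{\sigma^5}\,d\lambda\Big)^2\leq9\int_1^R\frac{\lambda^4}{\sigma^7}\,d\lambda.
\]
The right side is at most $9\int_1^\infty\lambda^{-3}\,d\lambda<9$. It is also at most $-\Delta^2\phi$. Indeed, the formula $\Delta\sigma^m=m(m+d-2)\sigma^{m-2}-m(m-2)\lambda^2\sigma^{m-4}$, used for $m=1,-1,-3$, gives
\[
-\Delta^2\sigma=\frac{(d-1)(d-3)}{\sigma^3}+\frac{6(d-3)\lambda^2}{\sigma^5}+\frac{15\lambda^4}{\sigma^7},
\]
and the first two terms are nonnegative for $d\geq3$.
\end{proof}

\begin{lemma}[Interaction Morawetz estimate]\label{morawetz}
For every $R>1$ and every compact interval $J$,
\[
(\log R)\,Z(J)\lesssim R+\int_JP(u(t))\,dt.
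\]
The implicit constant depends only on $d,\alpha,c,E_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the standard identity.} The densities
\[
\rho:=\int_\T|u|^2\,dy,\quad j_k:=\int_\T\im(\bar u\pt_ku)\,dy,\quad T_{kl}:=\int_\T\re(\pt_k\bar u\,\pt_lu)\,dy,\quad\Pi:=\int_\T|u|^{\alpha+2}\,dy
\]
belong to $C(\R;L^1(\R^d))$ and satisfy, in the sense of distributions,
\begin{align}\label{laws}
\pt_t\rho=-2\pt_kj_k,\qquad\pt_tj_k=-2\pt_lT_{kl}+\frac12\pt_k\Delta\rho+\frac\alpha{\alpha+2}\pt_k\Pi.
\end{align}
These are the local conservation laws for mass and momentum, integrated over $\T$, which removes the total $y$-derivatives. To justify them in $H^1$, mollify the equation in $(x,y)$. The nonlinear contributions to the two laws are then the $y$-integrals of $-2\im(\bar u_\vare F_\vare)$ and $\pt_k\re(\bar u_\vare F_\vare)-2\re(\bar F_\vare\pt_ku_\vare)$. On short time intervals $u,\nabla_xu\in S$ and $F\in S'$ by Lemma \ref{small}. So the products converge in $L^1$ as $\vare\to0$, which gives \eqref{laws}.

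With $\phi$ and $w$ from Lemma \ref{weight}, define
\[
\Mor(t):=\iint\nabla\phi(x-x')\cdot j(t,x)\,\rho(t,x')\,dxdx'.
\]
Then $|\Mor(t)|\leq R\|u(t)\|_2^3\|\nabla_xu(t)\|_2\lesssim R$. Below, $\phi$, $w$ and their derivatives are evaluated at $x-x'$. Since $\nabla\phi$ and all its derivatives are bounded, \eqref{laws} shows that $\Mor\in C^1(\R)$ and
\begin{equation}\label{identity}
\begin{aligned}
\frac12\Mor'={}&\iint\pt_k\pt_l\phi\,\big[T_{kl}(x)\rho(x')-j_k(x)j_l(x')\big]\,dxdx'\\
&-\iint\Big[\frac14\Delta^2\phi\,\rho(x)+\frac\kappa d\Delta\phi\,\Pi(x)\Big]\rho(x')\,dxdx'.
\end{aligned}
\end{equation}

\emph{Step 2: removing the phase.} Fix $t$ and let $f:=|u(t)|$. Put $v:=\im(\bar u\nabla_xu)/|u|$ where $u\neq0$, and $v:=0$ elsewhere. We have $\bar u\nabla_xu/|u|=\nabla_xf+iv$ where $u\neq0$, while $\nabla_xu$ and $\nabla_xf$ vanish almost everywhere on $\{u=0\}$. Therefore
\[
T_{kl}=\int_\T(\pt_kf\,\pt_lf+v_kv_l)\,dy,\qquad j=\int_\T fv\,dy.
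\]
Write $z=(x,y)$, $z'=(x',y')$ and $W:=f(z')v(z)-f(z)v(z')$. As $\nabla^2\phi$ is even, symmetrizing in $z,z'$ shows that the terms of \eqref{identity} containing $v$ add up to
\[
\frac12\iint\pt_k\pt_l\phi\,W_kW_l\,dzdz'\geq0.
\]
We drop them, and apply Lemma \ref{weight} (ii) and (iii) to the other terms:
\[
\frac12\Mor'\geq\int\rho(x')\int\Big[w|\nabla_xf|^2+\frac14|\nabla w|^2f^2-\kappa(w+1)f^{\alpha+2}\Big]\,dxdy\,dx'.
\]

\emph{Step 3: coercivity.} We have $M(f)=c$, and $I(f)\leq I(u(t))\leq E_0$ by Lemma \ref{trap}. For each $x'$ we may thus apply Lemma \ref{weighted} with the weight $w(\cdot-x')$. Since $\int\rho=c$, the result is
\begin{align}\label{lower}
\frac1{2\kappa}\Mor'\geq\delta\iint w(x-x')\,\Pi(x)\rho(x')\,dxdx'-\big(1+(1+\delta)K\big)\,c\,P(u(t)).
\end{align}
Restrict the double integral to $B\times B$, where $B$ is any cube of the tiling. By Lemma \ref{weight} (i) and H\"older's inequality on $B\times\T$, it is at least
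\[
\frac{\log R}3\int_B\Pi\,dx\int_B\rho\,dx'\gtrsim(\log R)\,\|u(t)\|_{L^2(B\times\T)}^{\alpha+4}.
\]
Taking the supremum over $B$, we deduce from \eqref{lower} that
\[
(\log R)\,\mu(u(t))^{\alpha+4}\leq C_1\Mor'(t)+C_2P(u(t)),
\]
where $C_1,C_2>0$ depend only on $d,\alpha,c,E_0$. Integrate over $J$ and use $|\Mor|\lesssim R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trap}, $u$ is global and bounded in $H^1$. Lemmas \ref{potential} and \ref{morawetz} give a constant $C=C(d,\alpha,c,E_0)>0$ such that
\[
(\log R)\,Z(J)\leq C\big(R+Z(J)\big)
\]
for all $R>1$ and all compact $J$. Take $R=e^{2C}$. Since $Z(J)$ is finite, we obtain $Z(J)\leq e^{2C}$, and hence $Z(\R)\leq e^{2C}$.

Choose $T$ with $Z([T,\infty))\leq\eta$. By Lemma \ref{small}, $F=|u|^\alpha u$ and $\nabla_{x,y}F$ belong to $S'([T,\infty))$. Duhamel's formula and Lemma \ref{strichartz} give, for $T\leq t_1<t_2$,
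\[
\|e^{-it_2\Delta_{x,y}}u(t_2)-e^{-it_1\Delta_{x,y}}u(t_1)\|_{H^1}\lesssim\|F\|_{S'([t_1,t_2])}+\|\nabla_{x,y}F\|_{S'([t_1,t_2])}.
\]
The right side tends to zero as $t_1\to\infty$, because $q'<\infty$. So $e^{-it\Delta_{x,y}}u(t)$ has a limit $u^+$ in $H^1$ as $t\to\infty$. The same argument on a half-line $(-\infty,-T]$ produces $u^-$. As $e^{it\Delta_{x,y}}$ is unitary on $H^1$, the theorem is proved.
\end{proof}

\end{document}
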